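\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Mm}{\mathbf{M}}
\newcommand{\eps}{\epsilon}

\begin{document}
\sloppy

\title{The Cost of Availability in Distributed Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code symbol has $(r,t)$-availability if each of $t$ disjoint groups of at most $r$ other symbols determines it. Rawat, Papailiopoulos, Dimakis and Vishwanath showed that giving this property to $k$ information symbols costs about $kt/r$ in minimum distance, provided that the code is linear and every group contains one parity. For unrestricted codes, the known cost is only about $k/r$.

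This paper determines the cost to first order in $1/r$. For every fixed $t\ge2$ and rate $R\in(0,1)$, the best long codes fall short of the Singleton bound by $(g_t(R)+o(1))k/r$, where $g_t(R)$ is given by a two-variable minimization and lies strictly between $1$ and $t$. If all symbols must be available, the constant is $t(1-(1-R)^{1/t})/R$. The bounds hold for non-linear codes over any alphabet, and linear codes over large fields match them.

The paper also shows that the largest rate compatible with $(r,t)$-availability is $1-(t+o(1))/r$. The best previous upper bound for general codes had $1+\frac12+\dots+\frac1t$ in place of $t$.
\end{abstract}

\section{Introduction}

A storage system can serve a popular block to several readers at once by keeping several copies of it. A cheaper method is to encode the data so that each block can be rebuilt from any one of $t$ disjoint groups of at most $r$ other blocks. Rawat {\em et al.}~\cite{RPDV} call this $(r,t)$-availability, and they call a systematic $(n,k)$ code whose information symbols have this property an $(n,k,r,t)$-LRC. The case $t=1$ is the locality of Gopalan {\em et al.}~\cite{GHSY}.

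Availability is paid for in fault tolerance. We measure the price by the {\em defect}
\[
\Delta(\cC)=n-k+1-d_{\min}(\cC),
\]
which vanishes for an MDS code. The main theorem of \cite{RPDV} concerns linear codes with $r\le k$ in which every repair group contains exactly one parity symbol. For these codes it gives
\begin{equation}\label{eq:old1}
d_{\min}(\cC)\le n-k-\Big\lceil\frac{kt}{r}\Big\rceil+t+1 .
\end{equation}
For arbitrary codes, \cite{RPDV} and, in the linear case, \cite{WZ} give
\begin{equation}\label{eq:old2}
d_{\min}(\cC)\le n-k-\Big\lceil\frac{t(k-1)+1}{t(r-1)+1}\Big\rceil+2 .
\end{equation}
For large $r$, the defects in \eqref{eq:old1} and \eqref{eq:old2} differ by a factor of $t$. Whether \eqref{eq:old2} is tight at high rate was left open in \cite{RPDV}.

\noindent{\bf Our Contributions:} We drop both hypotheses of \eqref{eq:old1} and find the bound that takes its place. Let $t\ge2$ and $H=1+\frac12+\dots+\frac1t$, and put
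\begin{equation}\label{eq:tau}
\tau=\tau(r)=t-(t-H)\min\Big\{1,\Big(\frac{64H^2}{r+H}\Big)^{\frac1{7t}}\Big\}.
\end{equation}
Thus $H\le\tau<t$, and $\tau=(1-o(1))t$ whenever $t=o(\log r)$. Theorem~\ref{thm:explicit} shows that every $(n,k,r,t)$-LRC, linear or not, has $n-k\ge k\tau/(r+H)$ and
\[
d_{\min}(\cC)\le n-k-\Big\lfloor\Big(1-\big(1-\tfrac kn\big)^{\frac1\tau}\Big)\frac{k\tau}{r+H}\Big\rfloor+t+1 .
\]
The first inequality settles the optimal rate to first order in $1/r$.

We then determine the optimal defect at each fixed rate $R$ and fixed $t$ (Corollary~\ref{cor:main}). As $r\to\infty$ and $n/r^2\to\infty$, it equals $(g_t(R)+o(1))k/r$, with $g_t$ defined in \eqref{eq:g}. When the parities must be available too, the constant becomes
\begin{equation}\label{eq:gbar}
\bar g_t(R)=\frac{t\,(1-(1-R)^{1/t})}{R}.
\end{equation}
We have $1<g_t(R)\le\bar g_t(R)<t$, and $g_t(R)\to t$ as $R\to1$. So for large $r$, the bound \eqref{eq:old2} is not tight at any positive rate. The defect in \eqref{eq:old1} is the correct one for general codes precisely in the limit of rate $1$.

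The tightness results are asymptotic in $r$, and $\tau$ approaches $t$ slowly. Remark~\ref{rem:compare} and Example~\ref{ex:finite} give improvements at finite parameters.

{\it Prior work on bounds for $(r,t)$-availability}:
The bound \eqref{eq:old2} is attained when $n\ge k(rt+1)$~\cite{WZ,BT}. Most later bounds require all symbols to be available. In that model, the distance bounds of Tamo, Barg and Frolov~\cite{TBF} and of Kruglik and Frolov~\cite{KF} still give a defect of $(1+o(1))k/r$. Tamo {\em et al.}~\cite{TBF} also prove
\begin{equation}\label{eq:TBF}
\frac kn\le\prod_{j=1}^t\Big(1+\frac1{jr}\Big)^{-1}=1-\frac{H+o(1)}{r},
\end{equation}
while Wang {\em et al.}~\cite{WZL} construct binary codes of rate $r/(r+t)$ for all $r$ and $t$. For linear codes, the rate is at most $r/(r+2)$ when $t=2$~\cite{PLK} and at most $r^2/(r+1)^2$ when $t=3$~\cite{SY}. Both values are $1-(2+o(1))/r$.

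The closest earlier work is that of Balaji and Kumar~\cite{BK}. They obtain the rate bound $1-(t-o(1))/r$ for linear codes with {\em strict} availability, where the local checks form a matrix with row weight $r+1$ and column weight exactly $t$. Their proof transposes this matrix. It does not cover general codes, in which a symbol may take part in any number of checks. They also turn rate bounds into distance bounds for linear codes with all-symbol availability, using a recursion for generalized Hamming weights from \cite{PLK}; see also \cite{KNF}. For such codes with $t=2$, that recursion already leads to $\bar g_2$, and we claim no novelty in this case. The recent linear programming bounds of Kang {\em et al.}~\cite{KXHL} address a different regime, namely finite lengths over a given alphabet.

\section{LRCs and Chains of Checks}\label{sec:def}

Write $[n]=\{1,\dots,n\}$. A code $\cC$ consists of $q^k$ words of length $n$ over an alphabet of size $q\ge2$, and its first $k$ coordinates carry the message. We assume $t\ge2$ throughout, so that $H\ge3/2$ and $H/t\le3/4$.

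\begin{definition}[\cite{RPDV}]
The code $\cC$ is an $(n,k,r,t)$-LRC if each $i\in[k]$ has $t$ pairwise disjoint {\em repair groups} $\Gamma\subseteq[n]\setminus\{i\}$, each of size at most $r$, such that $c_i$ is a function of $\mathbf c_\Gamma$ for $\mathbf c\in\cC$. It has {\em all-symbol availability} if this holds for each $i\in[n]$.
\end{definition}

Our bounds use only the way in which the groups intersect.

\begin{definition}
A {\em repair system} consists of a finite set $V$ of points and a finite family of {\em checks}. A check $e$ has a {\em target} $\pi(e)\in V$ and a {\em group} $\Gamma_e\subseteq V\setminus\{\pi(e)\}$, and we set $B_e=\Gamma_e\cup\{\pi(e)\}$. Each point is the target of at most $t$ checks, and checks with a common target have disjoint groups.

A {\em chain} of length $m$ is a sequence of checks $e_1,\dots,e_m$ with $\pi(e_v)\notin B_{e_u}$ for all $u<v$. The {\em degree} of a point in the chain is the number of sets $B_{e_u}$ that contain it.
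\end{definition}

Every LRC gives a repair system on $[n]$, and every subsequence of a chain is a chain. Chains are implicit in \cite{TBF}. For linear codes they give triangular submatrices of a parity-check matrix, as in the visible rank of \cite{AG}.

\begin{example}
The code $(a,b,c,a+b,b+c,a+c)$ is a $(6,3,2,2)$-LRC. Writing checks as (target, group), the sequence $(1,\{2,4\}),(3,\{2,5\})$ is a chain. The sequence $(1,\{2,4\}),(2,\{3,5\})$ is not.
\end{example}

To {\em delete} a set $X\subseteq V$, we discard the checks with targets in $X$, and remove $X$ from $V$ and from all remaining groups. The result is a repair system, and each of its chains is a chain of the original system. If $X=B_e$, such a chain remains a chain when $e$ is placed in front of it.

We end this section by defining $g_t$. For $s\in[0,1]$, let $\phi_s$ be the function on $[0,t]$ with $\phi_s(0)=0$ and $\phi_s(j)=1-(1-s)^j$ for $j\in[t]$, extended linearly between consecutive integers. By concavity, $\phi_s(D)\le1-(1-s)^D$. For $R\in(0,1)$ put
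\[
F(s,\theta)=R\,\phi_s(t)+(1-R)\,\phi_s(\theta).
\]
This function is continuous, is strictly increasing in $s$, and satisfies $F(0,\theta)=0$ and $F(1,\theta)\ge R$. Define
\begin{equation}\label{eq:g}
g_t(R)=\min_{\substack{s\in[0,1],\ \theta\in[0,t]\\ F(s,\theta)\ge R}}\frac{s\,(Rt+(1-R)\theta)}{R}.
\end{equation}
In the optimal codes, $\theta$ will be the mean number of local checks through a parity symbol, and $s$ the fraction of local checks needed to cover $k$ symbols.

\begin{remark}\label{rem:g}
Taking $\theta=t$ gives $g_t(R)\le\bar g_t(R)<t$. Since $\phi_s(\theta)\le s\theta$ and $\phi_s(t)<st$ for $s>0$, we have $g_t(R)>1$. Every feasible pair has $\phi_s(t)\ge R$, so $g_t(R)\ge t(1-(1-R)^{1/t})$. Hence $g_t(R)$ tends to $1$ as $R\to0$ and to $t$ as $R\to1$. The two constants can differ: $\theta=1$ and $s=(3-\sqrt5)/2$ give $g_2(\frac12)<1.146$, whereas $\bar g_2(\frac12)>1.171$.
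\end{remark}

\section{Upper Bounds on Rate and Minimum Distance}\label{sec:bound}

We first show how a chain limits a code, and then show that long chains always exist.

\begin{lemma}\label{lem:chain}
Suppose that the repair system of $\cC$ has a chain of length $m$.
\begin{enumerate}
\item[(i)] We have $n-k\ge m$.
\item[(ii)] Let $m\ge t$, $s\in[0,1]$ and $P=\lfloor s(m-t+1)\rfloor$. Partition $[n]$ into sets $V_p$, and suppose that the mean degree on $V_p$ is at most $D_p\le t$. If $\sum_p|V_p|\,\phi_s(D_p)<k+P$, then $\Delta(\cC)\ge P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The targets of a chain are distinct, and each group contains only non-targets and earlier targets. So the $n-m$ non-target symbols determine the codeword. This proves (i).

For (ii) we may assume $P\ge1$, by the Singleton bound. Pick $P$ of the $m$ checks uniformly at random. A point of degree $j$ lies in none of the chosen sets $B_e$ with probability $f(j)=\binom{m-j}{P}/\binom mP$. For $j\le t$,
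\[
f(j)=\prod_{i=0}^{j-1}\Big(1-\frac P{m-i}\Big)\ge1-\phi_s(j).
\]
The differences $f(j)-f(j+1)=\binom{m-j-1}{P-1}/\binom mP$ are nonnegative and nonincreasing. Hence the piecewise linear extension of $f$ is nonincreasing and convex. By Jensen's inequality, the union of the chosen sets has expected size at most $\sum_p|V_p|\phi_s(D_p)$. Fix a choice whose union has at most $k+P-1$ points.

The chosen checks form a chain, and at most $k-1$ points of the union are not among its $P$ targets. As $n-P\ge k$, these points lie in a set of exactly $k-1$ coordinates that avoids the $P$ targets. Two distinct codewords agree on this set, and therefore on the $P$ targets as well. Thus $d_{\min}(\cC)\le n-(k-1)-P$.
\end{proof}

We build chains by an induction on the mean group size, in the spirit of the arguments of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS} and Shearer~\cite{Sh} for independent sets in triangle-free graphs. The next lemma supplies the inductive step. Its key feature is that disjointness keeps the leading term $\gamma x^2$ free of a factor $t$.

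\begin{lemma}\label{lem:step}
In a repair system, give each check $e$ numbers $\alpha_e\in[0,\alpha]$ and $\gamma_e\in[0,\gamma]$, where $\gamma>0$. For $X\subseteq V$ put
\[
\Lambda(X)=\sum_{e:\,\pi(e)\notin X}\big(\alpha_e-\gamma_e|\Gamma_e\setminus X|\big)
\]
and $L(X)=\Lambda(\emptyset)-\Lambda(X)$. Let $\Sigma=\sum_e(\alpha_e-2\gamma_e|\Gamma_e|)$. Let $\cF$ be a nonempty family of checks with $\gamma_e=\gamma$, and let $x$ be their mean group size. Then either $L(\{j\})\le0$ for some point $j$, or some $e\in\cF$ satisfies
\begin{equation}\label{eq:step}
L(B_e)\le\gamma x^2+t\alpha+2t\,\frac{\alpha}{\gamma}\,\frac{\Sigma}{|\cF|}.
\end{equation}
\end{lemma}

\begin{proof}
Write $x_e=|\Gamma_e|$ and
\begin{equation}\label{eq:sigma}
\sigma_j=L(\{j\})=\sum_{e:\,\pi(e)=j}(\alpha_e-\gamma_ex_e)-\sum_{e:\,j\in\Gamma_e}\gamma_e .
\end{equation}
Let $\sigma(X)=\sum_{j\in X}\sigma_j$, so that $\sigma(V)=\Sigma$. Assume that every $\sigma_j$ is positive. By \eqref{eq:sigma}, each point then lies in the groups of at most $t\alpha/\gamma$ checks of $\cF$. Hence
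\begin{equation}\label{eq:avg}
\sum_{e\in\cF}\sigma(\Gamma_e)\le\frac{t\alpha}{\gamma}\,\Sigma .
\end{equation}
For any $X$, expanding the definitions gives
\begin{align*}
L(X)&=\sigma(X)+\sum_{e:\,\pi(e)\in X}\gamma_e|\Gamma_e\cap X|\\
&\le\sigma(X)+\gamma|X|(|X|-1),
\end{align*}
because the groups of a target are disjoint and avoid that target. For $e\in\cF$, \eqref{eq:sigma} gives $\sigma_{\pi(e)}\le t\alpha-\gamma x_e$. Taking $X=B_e$, we obtain
\begin{equation}\label{eq:LB}
L(B_e)\le t\alpha+\sigma(\Gamma_e)+\gamma x_e^2 .
\end{equation}
Define $\beta\ge0$ by $\gamma\beta^2=\min_{e\in\cF}(\sigma(\Gamma_e)+\gamma x_e^2)$. Then $\sigma(\Gamma_e)\ge\gamma\beta(\beta-x_e)$ for each $e\in\cF$. This is clear if $x_e\ge\beta$, and otherwise it follows from $\sigma(\Gamma_e)\ge\gamma(\beta^2-x_e^2)$. Averaging over $\cF$ and using \eqref{eq:avg},
\[
\frac{t\alpha\Sigma}{\gamma|\cF|}\ge\gamma\beta(\beta-x)\ge\frac{\gamma(\beta^2-x^2)}2 .
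\]
Together with \eqref{eq:LB} for a minimizing check, this gives \eqref{eq:step}.
\end{proof}

\begin{lemma}\label{lem:long}
Consider a repair system on $K$ points, each the target of exactly $t$ checks. If the mean group size is at most $r$, there is a chain of length at least $K\tau(r)/(r+H)$.
\end{lemma}

\begin{proof}
Put $\eps=1/(7t)$ and $y_0=64H^2$. For real $x\ge0$, put $y=x+H$ and $\psi(x)=\tau(x)/(ty)$. If $y\le y_0$, then $\psi=H/(ty)$. If $y\ge y_0$, then
\[
\psi=\frac{1-\eta}{y},\qquad \eta=\Big(1-\frac Ht\Big)\Big(\frac{y_0}y\Big)^{\eps}\le1-7\eps .
\]
For $y>y_0$ we therefore have
\begin{align*}
-\psi'&=\big(1-(1+\eps)\eta\big)/y^2>0,\\
\psi''&=\big(2-(1+\eps)(2+\eps)\eta\big)/y^3>0 .
\end{align*}
At $y_0$ the derivative jumps upward. So $\psi$ is decreasing and convex on $[0,\infty)$.

Let $N=tK$, and let $x$ be the mean group size. It suffices to find a chain of length at least $N\psi(x)$. We use induction on $K$, the case $K=0$ being trivial.

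\textit{Case 1:} $y\le y_0$. Here we use the random ordering argument of \cite{TBF}. Give the points independent uniform labels in $[0,1]$. Select a point if its label exceeds all labels in one of its groups. One such check for each selected point, taken in increasing order of labels, gives a chain.

Suppose that the groups of a point have sizes $x_1,\dots,x_t$ with mean $\bar x$. Using the AM--GM inequality twice, the probability that it is not selected is
\begin{align*}
\int_0^1\prod_{a=1}^t(1-z^{x_a})\,dz&\le\int_0^1(1-z^{\bar x})^t\,dz\\
&=\prod_{j=1}^t\frac{j\bar x}{j\bar x+1}\le\frac{\bar x}{\bar x+H}.
\end{align*}
Since $H/(\bar x+H)$ is convex in $\bar x$, the expected length of the chain is at least $KH/y=N\psi(x)$.

\textit{Case 2:} $y>y_0$. Apply Lemma~\ref{lem:step} with $\cF$ the family of all checks, $\gamma_e=\gamma=-\psi'(x)$ and $\alpha_e=\alpha=\psi(x)+\gamma x$. Then $\Lambda(\emptyset)=N\psi(x)$. By convexity, $\psi(z)\ge\alpha-\gamma z$ for all $z\ge0$. So, by induction, deleting a nonempty set $X$ leaves a system with a chain of length at least $\Lambda(X)$.

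If some $L(\{j\})\le0$, we delete $j$ and are done. Otherwise take $e$ as in \eqref{eq:step}. It is enough to show $L(B_e)\le1$, for then we delete $B_e$ and put $e$ in front of the resulting chain.

Since $\eps\eta\le(1-\eta)/7$, we have $\frac67\psi/y\le\gamma\le\psi/y$. Hence $\gamma x^2\le1-\eta$, $\alpha\le2\psi$ and $\alpha/\gamma\le7y/3$. Also,
\[
\Sigma/N=\psi-\gamma x=\eps\eta/y+\gamma H .
\]
Substituting in \eqref{eq:step},
\begin{equation}\label{eq:loss}
L(B_e)\le1-\eta+\tfrac23\eta+2t\psi(1+2H).
\end{equation}
The ratio $\psi/\eta$ decreases for $y\ge y_0$, as its logarithmic derivative is $(\frac{\eps}{1-\eta}-1)/y<0$. Evaluating it at $y_0$,
\[
\frac{t\psi}{\eta}\le\frac{H}{64H^2(1-H/t)}\le\frac1{16H}.
\]
The last term of \eqref{eq:loss} is thus at most $(\frac1{8H}+\frac14)\eta\le\eta/3$. So $L(B_e)\le1$.
\end{proof}

Lemmas~\ref{lem:chain} and \ref{lem:long} give our explicit bound.

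\begin{theorem}\label{thm:explicit}
Let $\cC$ be an $(n,k,r,t)$-LRC, linear or non-linear, and let $K=k$. If $\cC$ has all-symbol availability, one may take $K=n$. With $\tau$ as in \eqref{eq:tau},
\begin{equation}\label{eq:rate}
n-k\ge\frac{K\tau}{r+H}
\end{equation}
and
\begin{equation}\label{eq:dist}
\Delta(\cC)\ge\Big\lfloor\Big(1-\big(1-\tfrac kn\big)^{1/\tau}\Big)\frac{K\tau}{r+H}\Big\rfloor-t .
\end{equation}
\end{theorem}

\begin{proof}
Delete $[n]\setminus[K]$ and apply Lemma~\ref{lem:long}. This gives a chain of length at least $Z=K\tau/(r+H)$, and \eqref{eq:rate} follows from Lemma~\ref{lem:chain}(i).

Put $s=1-(1-k/n)^{1/\tau}$. If $\lfloor sZ\rfloor\le t$, the Singleton bound implies \eqref{eq:dist}. Otherwise keep $m=\lfloor Z\rfloor>t$ checks of the chain. The mean degree on $[n]$ is at most $m(r+1)/n\le\tau$, and $n\phi_s(\tau)\le k$. Moreover, $P=\lfloor s(m-t+1)\rfloor\ge\lfloor sZ\rfloor-t\ge1$. Lemma~\ref{lem:chain}(ii) with a single part gives \eqref{eq:dist}.
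\end{proof}

Comparing \eqref{eq:rate} with the codes of rate $r/(r+t)$ in \cite{WZL} gives the following.

\begin{corollary}
If $r\to\infty$ and $t=o(\log r)$, the supremum of the rates of $(n,k,r,t)$-LRCs is $1-(1+o(1))t/r$. The same holds with all-symbol availability.
\end{corollary}

\begin{remark}\label{rem:compare}
For $K=n$, the bound \eqref{eq:rate} is strictly stronger than \eqref{eq:TBF} whenever $r\ge100H^2$. Indeed, $1-0.64^z\ge0.36z$ on $[0,1]$, so $\tau-H\ge\frac t4\cdot\frac{0.36}{7t}>H^2/r$. Hence $\tau/(r+H)>H/r$, while the lower bound on $1-k/n$ given by \eqref{eq:TBF} is less than $H/r$.
\end{remark}

\begin{example}\label{ex:finite}
For small $r$ it is better to use Lemma~\ref{lem:chain} directly. Let $(n,k,r,t)=(4000,3000,10,3)$, for which \eqref{eq:old2} gives $d_{\min}\le680$. Case 1 of Lemma~\ref{lem:long} supplies a chain of length $465$, with mean degree at most $D=1.27875$. For $s=0.795$ we get $P=368$ and $n\phi_s(D)<3362$. Hence $d_{\min}\le633$.
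\end{example}

\begin{remark}
It is also asked in \cite{RPDV} whether \eqref{eq:old1} holds for non-linear codes with one parity per group and $r\le k$. A direct argument shows that it does. Let $S\cup\{p\}$ be a group of $i$, with $S\subseteq[k]$. For fixed $\mathbf c_S$, the repair map $c_p\mapsto c_i$ is onto the alphabet and hence bijective. So $c_p$ depends on $c_i$ and on at most $r-1$ other message symbols. Let $m$ parities occur in groups, and choose a message symbol on which the least number $t'\ge t$ of them depend. Then $mr\ge kt'$. Changing that symbol alters at most $1+t'+(n-k-m)$ coordinates. This gives \eqref{eq:old1}, as $\lceil kt'/r\rceil-t'$ is nondecreasing in $t'$.
\end{remark}

When only the information symbols are available, the length of a chain does not yield the sharp constant. We need a chain in which those symbols have mean degree close to $t$. The next lemma provides one.

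\begin{lemma}\label{lem:heavy}
Fix $t$ and $\zeta\in(0,1)$, and let $r$ be sufficiently large. Every repair system with $N$ checks and groups of size at most $r$ has a chain $T$ with
\[
\sum_{e\in T}\big(|B_e|+\zeta(r+1)\big)\ge(1-\zeta)N .
\]
\end{lemma}

\begin{proof}
The proof is a weighted form of the induction above, and is given in Appendix~\ref{app:heavy}.
\end{proof}

\begin{theorem}\label{thm:sharp}
Fix $t\ge2$ and $R\in(0,1)$. Every sequence of $(n,k,r,t)$-LRCs, linear or non-linear, with $r\to\infty$, $n/r\to\infty$ and $k/n\to R$ satisfies
\[
\Delta(\cC)\ge(g_t(R)-o(1))\,\frac kr .
\]
With all-symbol availability, $g_t$ may be replaced by $\bar g_t$.
\end{theorem}

\begin{proof}
The last statement follows from \eqref{eq:dist} with $K=n$, since $\tau\to t$. For the first, it suffices to prove the bound along some subsequence of any given subsequence.

Delete the parity coordinates and apply Lemma~\ref{lem:heavy} with $\zeta$ tending to $0$ slowly enough. We obtain a chain $T$ of the full system with
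\begin{equation}\label{eq:heavy}
\sum_{e\in T}|B_e\cap[k]|+\zeta(r+1)|T|\ge(1-\zeta)kt .
\end{equation}
Let $T'$ be the longest initial segment of $T$ whose length $m$ satisfies $m(r+1)\le nt$ and whose mean degree $D_1$ on $[k]$ satisfies $D_1\le t$. Passing to a subsequence, assume that $m(r+1)/n\to D\le t$. Define $\theta$ by $D=Rt+(1-R)\theta$.

\textit{Case 1:} $D=t$. Then $\theta=t$. Use the partition of $[n]$ into one part, on which the mean degree is at most $t$.

\textit{Case 2:} $D<t$. As $r=o(n)$, the constraint on $m$ eventually leaves room for one more check. So either $T'=T$, or the next check would make $D_1$ exceed $t$. In the first event \eqref{eq:heavy} gives $kD_1\ge(1-\zeta)kt-\zeta nt$. In the second, $kD_1>kt-r-1$. Thus $D_1\to t$. The mean degree on the parities is at most
\[
D_2=\frac{m(r+1)-kD_1}{n-k},
\]
and $D_2\to\theta\in[0,t)$. Use the partition into $[k]$ and its complement.

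In both cases $D\ge Rt$, so $m\to\infty$. For fixed $s$, the sum in Lemma~\ref{lem:chain}(ii) equals $(F(s,\theta)+o(1))n$. Let $s^*$ solve $F(s^*,\theta)=R$. For each fixed $s<s^*$ the sum is eventually less than $k$, and so $\Delta(\cC)\ge(sD-o(1))n/r$. Finally, let $s\to s^*$ and note that $s^*D\ge Rg_t(R)$ by \eqref{eq:g}.
\end{proof}

\section{Achievability Results}\label{sec:ach}

We now show that both constants in Theorem~\ref{thm:sharp} are attained. As in \cite{TBF,KF}, we place local checks on an expanding set system and add generic global checks. What is needed beyond that method is the right degree for the parity symbols and a first-order estimate of the expansion.

Sec.~\ref{sec:generic} recalls a fact about generic matrices. Secs.~\ref{sec:I} and \ref{sec:II} build codes under the following assumption, and Sec.~\ref{sec:design} shows how to satisfy it.

\begin{assumption}\label{as:sets}
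For given integers $K\le n$ and $P\le m$, there are sets $A_1,\dots,A_m\subseteq[n]$ such that (i) each has at most $r$ points, and any two share at most one; (ii) each point of $[K]$ lies in exactly $t$ of them; and (iii) any $P$ of them cover at least $k+2m$ points.
\end{assumption}

\subsection{Background on generic parity checks}\label{sec:generic}

The following is a standard use of Hall's theorem; see \cite{TBF,HYH}.

\begin{lemma}\label{lem:hall}
Let $P\le m$, and suppose that any $P$ of the sets $B_1,\dots,B_m\subseteq[n]$ cover at least $k+m$ points. Over every sufficiently large finite field there is an $(n-k)\times n$ matrix $\Mm$ whose row $v$ has support $B_v$ for each $v\le m$, and in which any $n-k-P$ columns are independent. If $n-m+v\in B_v$ for all $v$, the last $n-k$ columns can be made independent as well.
\end{lemma}

\begin{proof}
Place distinct indeterminates on $B_v$ in row $v\le m$, and in all positions of the other $n-k-m$ rows. Let $E$ be a nonempty set of at most $n-k-P$ columns, and let $z\le m$ be the number of rows that vanish on $E$. If $z\le P$, then $|E|\le n-k-z$. If $z>P$, these rows cover at least $k+m$ points outside $E$, so $|E|\le n-k-m\le n-k-z$.

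By Hall's theorem, any $n-k-P$ columns can be matched to distinct rows through nonzero entries. They therefore have a maximal minor that is a nonzero polynomial. Under the last hypothesis, the same is true of the last $n-k$ columns: match column $n-m+v$ to row $v$, and the others to the full rows. The product of these minors and of all the indeterminates is a nonzero polynomial, so it takes a nonzero value over any large enough field.
\end{proof}

\subsection{Construction of $(n,k,r,t)$-LRCs}\label{sec:I}

\subsubsection*{Construction I}
Given Assumption~\ref{as:sets} with $K=k$, give each set a private parity coordinate by putting
\[
B_v=(A_v\cap[n-m])\cup\{n-m+v\}.
\]
Any $P$ of these sets cover at least $k+m$ points. Take $\Mm$ from Lemma~\ref{lem:hall} with its last $n-k$ columns independent, and let $\cC$ be its kernel.

\begin{theorem}\label{thm:I}
Construction I gives a linear $(n,k,r,t)$-LRC with $\Delta(\cC)\le P$.
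\end{theorem}

\begin{proof}
The code has dimension $k$, and $[k]$ is an information set. Each $i\in[k]$ lies in $t$ sets $B_v$. These have size at most $r+1$ and meet pairwise only in $i$, so the corresponding rows give $t$ disjoint repair groups. Since any $n-k-P$ columns are independent, $d_{\min}(\cC)\ge n-k-P+1$.
\end{proof}

\subsection{Construction of LRCs with all-symbol availability}\label{sec:II}

\subsubsection*{Construction II}
Given Assumption~\ref{as:sets} with $K=n$, apply Lemma~\ref{lem:hall} with $B_v=A_v$. Let $\cC$ be a $k$-dimensional subspace of the kernel of $\Mm$, with coordinates reordered so that $[k]$ is an information set.

\begin{theorem}\label{thm:II}
Construction II gives a linear $(n,k,r,t)$-LRC with all-symbol availability and $\Delta(\cC)\le P$.
\end{theorem}

\begin{proof}
The repair groups and the distance of the kernel are obtained as in Theorem~\ref{thm:I}, now for every $i\in[n]$. Both properties pass to subspaces.
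\end{proof}

\subsection{Set systems for Constructions I and II}\label{sec:design}

\begin{lemma}\label{lem:random}
Fix $t$, $\rho\in(0,1]$, $\theta\in[0,t]$ and $s,\xi\in(0,1)$. Let $r\to\infty$, $n/r^2\to\infty$ and $K/n\to\rho$, with $K\le n$. Put $D=\rho t+(1-\rho)\theta$ and $m=\lceil(D+2t\xi)n/r\rceil$. Eventually there are sets $A_1,\dots,A_m$ satisfying (i) and (ii) of Assumption~\ref{as:sets}, any $\lceil sm\rceil$ of which cover at least
\[
\big(\rho\,\phi_s(t)+(1-\rho)\phi_s(\theta)-4\xi\big)n
\]
points.
\end{lemma}

\begin{proof}
Take $K+\lceil\xi n\rceil$ primary items of demand $t$. Take also $n-K$ secondary items, each of demand $\lfloor\theta\rfloor$ or $\lceil\theta\rceil$, with total demand $\lfloor(n-K)\theta\rfloor$. Independently, each item picks a uniformly random subset of $[m]$ whose size is its demand. Call an item {\em bad} if it picks an index picked by at least $r$ other items, or if it shares two indices with another item.

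The total demand is $(D+t\xi+o(1))n$. So the number of items picking a given index has mean at most $(1-c)r$, for a constant $c>0$, and variance at most $r$. By Chebyshev's inequality, it reaches $r$ with probability $O(1/r)$. Two given items share two indices with probability $O(1/m^2)$. The expected number of bad items is therefore $O(n/r+r^2)=o(n)$. With probability $1-o(1)$, at most $\xi n$ items are bad.

Fix $S\subseteq[m]$ of size $\lceil sm\rceil$. An item of demand $j$ picks an index in $S$ with probability at least $\phi_s(j)$. So the expected number of such items is at least $(\rho\phi_s(t)+(1-\rho)\phi_s(\theta)-o(1))n$. There are at most $2n$ items. By Hoeffding's inequality, this number falls $\xi n$ below its mean with probability at most $e^{-\xi^2n}$. As $2^m=e^{o(n)}$, with probability $1-o(1)$ this happens for no $S$.

Fix an outcome with both properties. Discard $\lceil\xi n\rceil$ primary items, including all the bad ones, and cancel the picks of the bad secondary items. This affects at most $2\xi n+1$ items. Identify the remaining primary items with $[K]$ and the secondary items with $[n]\setminus[K]$. The sets $A_v$ of items that pick $v$ have the required properties.
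\end{proof}

\begin{corollary}\label{cor:main}
Fix $t\ge2$ and $R\in(0,1)$. Let $r\to\infty$, $n/r^2\to\infty$ and $k/n\to R$. The largest minimum distance of an $(n,k,r,t)$-LRC, over all alphabets, is
\[
n-k+1-(g_t(R)+o(1))\,\frac kr .
\]
With all-symbol availability it is $n-k+1-(\bar g_t(R)+o(1))k/r$. Linear codes achieve both expressions.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:sharp} gives the upper bounds. Let $(s^*,\theta)$ attain the minimum in \eqref{eq:g}. Then $s^*<1$, because $g_t(R)<t$. Fix $s\in(s^*,1)$, and then $\xi>0$ with $F(s,\theta)-4\xi>R$. Apply Lemma~\ref{lem:random} with $K=k$ and $\rho=R$. Since $m=o(n)$, Assumption~\ref{as:sets} eventually holds with $P=\lceil sm\rceil$. Theorem~\ref{thm:I} gives a code with
\[
\Delta(\cC)\le\big(s(Rt+(1-R)\theta+2t\xi)+o(1)\big)\frac nr .
\]
Now let $\xi\to0$ and $s\to s^*$. For all-symbol availability, argue in the same way with $K=n$, $\rho=1$, $\theta=t$ and $s^*=1-(1-R)^{1/t}$, and use Theorem~\ref{thm:II}.
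\end{proof}

\section{Conclusions and Open Problems}

For fixed availability and large locality, the optimal rate and the optimal distance at each rate are now determined to first order in $1/r$, and non-linear codes gain nothing at this order. The exact trade-off for a fixed $r$ remains open. In particular, we do not know whether the relative error $O(r^{-1/(7t)})$ in \eqref{eq:rate} can be reduced to $O(r^{-1/(t-1)})$, as it can under strict availability~\cite{BK}.

Our rate bound is sharp for $t=o(\log r)$. It does not settle the range $t=r^{1-\eps}$ of the constructions in \cite{RPDV}. Finally, our codes rely on random set systems and large fields. Explicit codes over small fields with the same defect would be of interest.

\appendices

\section{Proof of Lemma~\ref{lem:heavy}}\label{app:heavy}

Choose an integer $J\ge1/\zeta$. Then choose $\mu\in(0,1)$ and $\eps\in(0,\frac12]$ so small that
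\begin{equation}\label{eq:par}
(1-\mu)^JJ^{-\eps}\ge1-\zeta,\qquad 8tJ\eps\le\mu^2/2 .
\end{equation}
Let $r$ be so large that $10tJ^2(r+1)^{-\eps}\le\mu^2/2$. In this appendix, put
\[
\psi(x)=(r+1)^{-\eps}(x+1)^{\eps-1}.
\]
On $[0,r]$ this function is decreasing and convex, and it satisfies
\begin{equation}\label{eq:psi}
(x+1)\psi(x)\le1,\qquad\psi(x)\le(r+1)^{-\eps}.
\end{equation}

Consider a repair system with groups of size at most $r$ in which each check has a {\em weight} in $[J]$. Weights do not change under deletion. For each weight $w$ that occurs, let $N_w$ be the number of checks of that weight and $x_w$ their mean group size. Put
\[
b_w=x_w+1,\qquad p_w=w\psi(x_w),\qquad\Phi=\sum_wN_wp_w .
\]

\begin{claim}\label{cl:w}
If at most $h$ distinct weights occur, some chain has total weight at least $(1-\mu)^h\Phi$.
\end{claim}

\begin{proof}
We use induction on the total number of points and checks, for all $h$ at once. The claim is trivial if there are no checks, so assume that there are some. Then $h\ge1$.

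If $N_wp_w\le\mu\Phi$ for some weight $w$ that occurs, discard the checks of that weight. Induction gives a chain of weight at least $(1-\mu)^{h-1}(1-\mu)\Phi$. So we may assume that $\Phi\le N_wp_w/\mu$ for every weight that occurs.

Give the checks of weight $w$ the numbers
\[
\gamma_w=-w\psi'(x_w)=(1-\eps)\frac{p_w}{b_w},\qquad\alpha_w=p_w+\gamma_wx_w .
\]
In the notation of Lemma~\ref{lem:step}, $\Lambda(\emptyset)=\Phi$. By convexity, $w\psi(z)\ge\alpha_w-\gamma_wz$ on $[0,r]$. So the value of $\Phi$ after deleting a set $X$ is at least $\Lambda(X)$.

Let $v$ be a weight that maximizes $\gamma_w$. Let $\cF$ consist of the checks of weight $v$, and write $\gamma=\gamma_v$, $b=b_v$ and $p=p_v$. The inequality $\gamma_w\le\gamma$ has two consequences.

First, $p_w\le Jp$. If $b_w\le b$, this follows from $p_w/b_w\le p/b$. If $b_w>b$, it follows from $w\le Jv$ and the monotonicity of $\psi$. As $\alpha_w\le2p_w$, we may take $\alpha=2Jp$, and then $\alpha/\gamma\le4Jb$.

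Second, $(b/b_w)^{2-\eps}\le v/w\le J$, so $b_w\ge b/J$. Hence
\[
\Sigma=\sum_wN_wp_w\frac{1+\eps x_w}{b_w}\le\Big(\eps+\frac Jb\Big)\Phi\le\Big(\eps+\frac Jb\Big)\frac{N_vp}{\mu}.
\]

Apply Lemma~\ref{lem:step}. If some $L(\{j\})\le0$, delete $j$ and use induction. Otherwise some check $e$ of weight $v$ satisfies
\begin{align*}
L(B_e)&\le p\Big(b+2tJ+\frac{8tJ(\eps b+J)}{\mu}\Big)\\
&\le v\Big(1+\frac{8tJ\eps}{\mu}+\frac{10tJ^2}{\mu(r+1)^{\eps}}\Big)\le(1+\mu)v,
\end{align*}
where we used \eqref{eq:psi} and the choice of parameters. Delete $B_e$, use induction, and put $e$ in front. The resulting chain has weight at least
\[
v+(1-\mu)^h\big(\Phi-(1+\mu)v\big)\ge(1-\mu)^h\Phi,
\]
since $h\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
Give the check $e$ the weight $w_e=\lceil J|B_e|/(r+1)\rceil\in[J]$. Then $b_w\le w(r+1)/J$, and so
\[
p_w\ge\frac{w^{\eps}J^{1-\eps}}{r+1}\ge\frac{J^{1-\eps}}{r+1}.
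\]
By Claim~\ref{cl:w} with $h=J$ and by \eqref{eq:par}, some chain $T$ satisfies
\[
\frac{(1-\zeta)JN}{r+1}\le\sum_{e\in T}w_e\le\sum_{e\in T}\Big(\frac{J|B_e|}{r+1}+1\Big).
\]
Multiplying by $(r+1)/J$ and using $1/J\le\zeta$ proves the lemma.
\end{proof}

\end{document}
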